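\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\No}{\mathcal{N}}

\title[Sharp bounds for the Cheeger constant with given inradius]{A short proof of the sharp bounds for the Cheeger constant of planar convex sets with given inradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ftouhi, Masiello and Paoli on the extreme values of the Cheeger constant $h$ among planar convex bodies with given inradius $r$ and given perimeter $P$, diameter $d$ or circumradius $R$. We recover the complete Blaschke--Santal\'o diagrams of $(P,h,r)$, $(d,h,r)$ and $(R,h,r)$, using only the formula of Kawohl and Lachand-Robert and textbook convexity. In particular, the area inequality of Delyon, Henrot and Privat, on which the original argument depends, is proved in about a page. We also correct one extremal set: for small $d/r$, the minimum of $h$ is attained by a parallel body of a smoothed nonagon, and not by the smoothed nonagon itself.
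\end{abstract}

\maketitle

\section{Introduction}

Let $\K^2$ be the family of compact convex subsets of $\mathbb R^2$ with nonempty interior. The Cheeger constant of $\Om\in\K^2$ is
\[
h(\Om):=\inf\Big\{\frac{P(E)}{|E|}\ :\ E\subseteq\Om\text{ measurable},\ |E|>0\Big\},
\]
where $P$ stands for perimeter and $|\cdot|$ for area. It is natural to ask which values $h$ can take when two elementary quantities of $\Om$ are known. The answer is recorded in a Blaschke--Santal\'o diagram, in the tradition of \cite{San}. Ftouhi \cite{Ft} determined the diagram of $h$, the area and the inradius $r$. Ftouhi, Masiello and Paoli \cite{FMP} then replaced the area by the perimeter, the diameter $d$ or the circumradius $R$. For a recent study of the volume, the diameter and $h$, see \cite{Fa}.

As in \cite{FMP}, we consider the classes
\begin{enumerate}
\item $\K^2_{P,r}=\{\Om\in\K^2: P(\Om)=P,\ r(\Om)=r\}$, with $P>2\pi r$;
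\item $\K^2_{d,r}=\{\Om\in\K^2: d(\Om)=d,\ r(\Om)=r\}$, with $d>2r$;
\item $\K^2_{R,r}=\{\Om\in\K^2: R(\Om)=R,\ r(\Om)=r\}$, with $R>r$.
\end{enumerate}
The limiting classes $P=2\pi r$, $d=2r$ and $R=r$ contain only disks. The sets named in the next statement are defined in Section \ref{ext}, and the explicit bounds are in Propositions \ref{pP}, \ref{pd} and \ref{pR}.

\begin{theorem}\label{main}
\begin{enumerate}[label=(\roman*)]
\item In $\K^2_{P,r}$, every set homothetic to its form body maximizes $h$, and the stadium minimizes $h$.
\item In $\K^2_{d,r}$, the two-cup body maximizes $h$. There is a constant $D_0\approx2.18$ such that $h$ is minimized by the symmetrical slice if $d\ge D_0r$, and by a parallel body $\No_{r-t,d-2t}+B_t$ of a smoothed regular nonagon if $d<D_0r$. Here $t$ is the solution of \eqref{t1}.
\item In $\K^2_{R,r}$, the two-cup body maximizes $h$ and the symmetrical slice minimizes $h$.
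\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{FMP}, with one necessary correction. In that paper the minimizer for $d<D_0r$ is said to be the smoothed nonagon $\No_{r,d}$ itself. This is deduced from the identity $(\No_{r,d})_{-t}=\No_{r-t,d-2t}$ for inner parallel sets, which does not hold, and Remark \ref{corr} shows that $\No_{r,d}$ is not a minimizer. The inequalities of \cite[Propositions 4.1, 4.2 and 4.5]{FMP} are nevertheless true and sharp, and we prove all of them.

The proof in \cite{FMP} imports its geometric content from elsewhere: the bounds of \cite{Ft}, the known area inequalities for given inradius and diameter or circumradius (see \cite{HS,BHS}), and above all the theorem of Delyon, Henrot and Privat \cite{DHP} on the largest area for given $d$ and $r$. The latter is the main result of a fifty-page paper and is obtained through convex analysis and optimal control. We assume none of these results. Their place is taken by two arguments which, as far as we know, are new.
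\begin{itemize}
\item Integrating a support function against a weight $1+b\cos\theta$ gives at once both sharp bounds of \cite{BHS} for the perimeter in terms of $r$ and $R$ (Lemma \ref{per}).
\item The Brunn--Minkowski inequality reduces the problem of \cite{DHP} to maximizing a function of one triangle, without constraints. At a critical point, either the triangle is equilateral or the value is at most the area of the slice (Lemma \ref{area}).
\end{itemize}
The passage from these estimates to $h$ through inner parallel sets is due to \cite{Ft,FMP}, and we repeat it with proofs.

Section \ref{prel} fixes the notation and introduces the extremal sets. Section \ref{geo} contains the two geometric estimates. In Section \ref{proofs} we prove Theorem \ref{main} and describe the diagrams, and Section \ref{concl} comments on existence in other classes.

\section{Notations and preliminaries}\label{prel}

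We write $B_t$ for the closed disk of radius $t$ about the origin, $p_K(y)=\max_{x\in K}x\cdot y$ for the support function, $\omega(K)$ for the minimal width, and $e_\theta=(\cos\theta,\sin\theta)$. Sums of sets are Minkowski sums, and $K-L$ means $K+(-L)$. The central symmetral of $K$ is $\widehat K=\frac12(K-K)$, and the inner parallel sets of $K$ are $K_{-t}=\{x:x+B_t\subseteq K\}$.

\subsection{Classical results and preliminary lemmas}
We use the following textbook facts \cite{BF,Sch}.
\begin{enumerate}[label=(F\arabic*)]
\item $P(K)=\int_{-\pi}^\pi p_K(e_\theta)\,d\theta$. Also $|K+L|=|K|+2V(K,L)+|L|$, where the mixed area $V$ is symmetric and Minkowski linear in each argument. For a triangle $\Theta$ with sides $\sigma_i$ and outer unit normals $u_i$, one has $2V(K,\Theta)=\sum_i|\sigma_i|\,p_K(u_i)$ and $|\Theta-\Theta|=6|\Theta|$.
\item (Brunn--Minkowski) $|K|\le|\widehat K|$, with equality only if $K$ is a translate of $\widehat K$. The bodies $K$ and $\widehat K$ have the same width in each direction, so $\widehat K\subseteq B_{d(K)/2}$.
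\item If $B_r$ is a largest disk in $K$, then either $\omega(K)=2r$, or $p_K(u_i)=r$ for the three outer unit normals $u_i$ of some triangle.
\item For $0\le t<r(K)$ one has $K_{-t}+B_t\subseteq K$, $r(K_{-t})=r(K)-t$ and $(K+B_t)_{-t}=K$. Moreover $|K|=\int_0^{r(K)}P(K_{-t})\,dt$.
\end{enumerate}
Each functional $J\in\{P/2\pi,\ d/2,\ R\}$ is monotone under inclusion and satisfies $J(K+B_t)=J(K)+t$. Hence
\begin{equation}\label{J}
J(K_{-t})\le J(K)-t .
\end{equation}
The only result on the Cheeger problem that we need is the following.

\begin{theorem}[{\cite[Theorem 1]{KL}}]\label{KL}
For $\Om\in\K^2$, the number $1/h(\Om)$ is the unique $t\in(0,r(\Om))$ such that $|\Om_{-t}|=\pi t^2$.
\end{theorem}

The \emph{form body} $\Om^\star$ is the intersection of the half-planes $\{x\cdot u\le1\}$, where $u$ runs over the outer unit normals at the smooth points of $\partial\Om$. The next lemma goes back to \cite{Ft}.

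\begin{lemma}\label{up}
Every $\Om\in\K^2$ satisfies
\[
h(\Om)\le\frac1{r(\Om)}+\sqrt{\frac{2\pi}{P(\Om)r(\Om)}},
\]
and equality holds if $\Om$ is homothetic to $\Om^\star$.
\end{lemma}

\begin{proof}
Let $B_r$ be a largest disk in $\Om$ and let $t=1/h(\Om)$. By convexity $(1-t/r)\Om\subseteq\Om_{-t}$. Also $2|\Om|=\int_{\partial\Om}x\cdot\nu\ge rP(\Om)$, where $\nu$ is the outer normal. Thus
\[
\pi t^2=|\Om_{-t}|\ge(1-t/r)^2\,rP(\Om)/2,
\]
which is the claim. If $\Om=r\Om^\star$, then $\Om_{-t}=(1-t/r)\Om$ and $x\cdot\nu=r$ almost everywhere, so equality holds.
\end{proof}

The lower bounds come from the following variant of \cite[Lemma 2.9]{FMP}, which also produces a minimizer.

\begin{lemma}\label{low}
Let $J\in\{P/2\pi,d/2,R\}$ and $\rho>r>0$. Suppose that, for each $t\in[0,r)$, the body $K_t$ has the largest area among the bodies of inradius $r-t$ with $J\le\rho-t$, that $J(K_t)=\rho-t$, and that $|K_t|$ is continuous in $t$. Then the equation $|K_t|=\pi t^2$ has a unique solution $t$, and
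\[
\min\{h(\Om):J(\Om)=\rho,\ r(\Om)=r\}=1/t .
\]
A body $\Om$ of this class is a minimizer if and only if $|\Om_{-t}|=|K_t|$. In particular, $K_t+B_t$ is a minimizer.
\end{lemma}

\begin{proof}
A solution $t$ exists because $|K_t|\to0$ as $t\to r$. For $\Om$ in the class, (F4) and \eqref{J} give $|\Om_{-t}|\le|K_t|=\pi t^2$. Since $s\mapsto|\Om_{-s}|-\pi s^2$ is strictly decreasing, Theorem \ref{KL} yields $h(\Om)\ge1/t$, with equality exactly when $|\Om_{-t}|=|K_t|$. The body $K_t+B_t$ is in the class and has this property. So $1/t$ is the minimum, and this also shows that $t$ is unique.
\end{proof}

\subsection{Extremal sets and their properties}\label{ext}

\begin{definition}
A \emph{stadium} is the sum of a disk and a segment. For $d>2r$, the \emph{symmetrical slice} and the \emph{two-cup body} are
\[
\Sl_{r,d}=\{x\in B_{d/2}:|x_1|\le r\},\qquad \Cu_{r,d}=\operatorname{conv}\big(B_r\cup\{(\pm d/2,0)\}\big).
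\]
\end{definition}

These two bodies have inradius $r$, diameter $d$ and circumradius $d/2$. We have $(\Sl_{r,d})_{-t}=\Sl_{r-t,d-2t}$ and $\Cu_{r,d}=r\,\Cu_{r,d}^\star$, and
\[
|\Sl_{r,d}|=r\sqrt{d^2-4r^2}+\frac{d^2}2\arcsin\frac{2r}d,\qquad
|\Cu_{r,d}|=\frac r2P(\Cu_{r,d})=r\sqrt{d^2-4r^2}+2r^2\arcsin\frac{2r}d .
\]

The smoothed nonagon was discovered in \cite{DHP}. We describe it as a Minkowski sum. Let $2r<d<2\sqrt3\,r$, and define $c>0$ by
\begin{equation}\label{c}
(r+c)^2+3c^2=d^2/4 .
\end{equation}
The condition $d<2\sqrt3\,r$ is equivalent to $2c<r$, and also to $2\sqrt3\,c<d/2$. Let $\Theta$ be an equilateral triangle with incircle $B_c$, outer unit normals $u_i$ and vertices $a_i=-2cu_i$. Set
\[
Q=\{x\in B_{d/2}:|x\cdot u_i|\le r+c,\ i=1,2,3\}.
\]
The boundary of $Q$ consists of six arcs and six disjoint chords of length $2\sqrt3\,c$. The chords are translates of the sides of the hexagon $\Theta-\Theta$. The arcs, translated end to end, therefore bound a convex body $M=-M$ with $Q=M+\Theta-\Theta$.

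\begin{definition}
The \emph{smoothed regular nonagon} is $\No_{r,d}=M+2\Theta$.
\end{definition}

Its central symmetral is $Q$, so its diameter is $d$. Its support function satisfies
\[
p_{\No_{r,d}}=p_Q+p_\Theta-p_{-\Theta}\ge(r+c)+c-2c=r
\]
on unit vectors, with equality at each $u_i$, so its inradius is $r$. The same formula shows that its boundary consists of three segments with midpoints $ru_i$ and three pairs of opposite arcs, lying on circles of diameter $d$ centered at the points $-a_i$. It is thus the set of \cite[Definition 2]{DHP}.

By (F1), $|\No_{r,d}|=|Q|-2|\Theta|$. Each chord of $Q$ subtends an angle $2\beta$ with $\cos(\beta+\pi/6)=\sqrt3\,r/d$, and $|Q|=\frac{d^2}4(\pi-6\beta)+6\sqrt3\,c(r+c)$. Therefore
\[
|\No_{r,d}|=\frac{3\sqrt3\,r}2\Big(\sqrt{d^2-3r^2}-r\Big)+\frac{3d^2}2\Big(\frac\pi3-\arccos\frac{\sqrt3\,r}d\Big).
\]

\begin{lemma}\label{cross}
There is $D^*\in(2,2\sqrt3)$ such that $|\No_{r,d}|-|\Sl_{r,d}|$ has the sign of $D^*r-d$.
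\end{lemma}

\begin{proof}
Take $d=2$, and call the two areas $n(r)$ and $s(r)$, for $1/\sqrt3\le r\le1$. With $q=r/\sqrt{1-r^2}$,
\[
\frac{n'(r)}{s'(r)}=\frac{3\sqrt3\,(\sqrt{4-3r^2}-r)}{4\sqrt{1-r^2}}=\frac{3\sqrt3}{\sqrt{4+q^2}+q},
\]
which decreases strictly to $0$. So $(n-s)'$ changes sign at most once and is negative near $1$. It remains to note that $n(1)=s(1)$ and $n(1/\sqrt3)=\sqrt3<4\sqrt2/3<s(1/\sqrt3)$.
\end{proof}

Numerically, $D^*\approx2.3888$. We define the continuous function
\[
\psi(d,r)=\begin{cases}|\No_{r,d}|&\text{if }2r<d<D^*r,\\ |\Sl_{r,d}|&\text{if }d\ge D^*r.\end{cases}
\]

\section{Two geometric estimates}\label{geo}

\subsection{The perimeter for given inradius and circumradius}

\begin{lemma}\label{per}
Let $R>r>0$ and $K\in\K^2$.
\begin{enumerate}[label=(\alph*)]
\item If $r(K)\ge r$ and $R(K)\ge R$, then $P(K)\ge P(\Cu_{r,2R})$.
\item If $r(K)\le r$ and $R(K)\le R$, then $P(K)\le P(\Sl_{r,2R})$.
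\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\arccos(r/R)$. We treat both cases together, translating $K$ and choosing $f$ and $\phi$ as follows:
\[
\begin{array}{llll}
\text{(a)}& B_r\subseteq K,\quad& f=p_K-p_{\Cu_{r,2R}},\quad&\phi(\theta)=\cos\theta;\\[2pt]
\text{(b)}& K\subseteq B_R,& f=p_{\Sl_{r,2R}}-p_K,&\phi(\theta)=\sin(\gamma-\theta).
\end{array}
\]
Put $g(\theta)=f(e_\theta)+f(e_{-\theta})$. We must show that $\int_0^\pi g\ge0$.

On $[\gamma,\pi-\gamma]$ we have $g\ge0$, since in these directions $p_{\Cu_{r,2R}}=r$ and $p_{\Sl_{r,2R}}=R$. Next, $g/\phi$ is nondecreasing on $[0,\gamma)$. Indeed, in case (a) it equals
\[
p_K(1,\tan\theta)+p_K(1,-\tan\theta)-2R,
\]
an even convex function of $\tan\theta$. In case (b), with $s=\sin\theta/\sin(\gamma-\theta)$,
\[
\sin\gamma\ \frac{f(e_{\pm\theta})}{\phi(\theta)}=f(e_0+se_{\pm\gamma})=r+Rs-p_K(e_0+se_{\pm\gamma}),
\]
which is nondecreasing in $s$ because $p_K$ is $R$-Lipschitz. Replacing $K$ by $-K$, we see that $G(\theta)=g(\pi-\theta)/\phi(\theta)$ is also nondecreasing on $[0,\gamma)$.

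Choose $b>0$ such that $\int_0^\gamma\phi(\theta)(1-b\cos\theta)\,d\theta=0$. Then $1-b\cos\theta$ changes sign, from negative to positive, at some $\theta_0\in(0,\gamma)$. In particular the weight $w=1+b\cos\theta$ is positive on $[0,\pi-\gamma]$. With $\kappa=\frac2{\phi(0)}\int_0^\gamma\phi w>0$, we obtain
\begin{gather*}
\int_0^\gamma gw\ge\kappa f(e_0),\qquad\int_\gamma^{\pi-\gamma}gw\ge0,\\
\int_{\pi-\gamma}^\pi gw=\int_0^\gamma\big(G(\theta)-G(\theta_0)\big)\phi(\theta)(1-b\cos\theta)\,d\theta\ge0 .
\end{gather*}
Let $m=\frac b\kappa\int_{-\pi}^\pi p_K(e_\theta)e_\theta\,d\theta$, a multiple of the Steiner point of $K$. Adding the three inequalities, and using the central symmetry of the slice and of the two-cup body, we get
\[
\int_0^\pi g\ \ge\ \kappa f(e_0)-b\int_{-\pi}^\pi f(e_\theta)\cos\theta\,d\theta=
\begin{cases}\kappa\,\big(p_{K-m}(e_0)-R\big)&\text{in case (a)},\\ \kappa\,\big(r-p_{K-m}(e_0)\big)&\text{in case (b)}.\end{cases}
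\]
On unit vectors, $\max p_{K-m}\ge R(K)$ and $\min p_{K-m}\le r(K)$. When $K$ is rotated about the origin, $m$ rotates with it and $\int_0^\pi g$ does not change. A suitable rotation therefore makes the right-hand side nonnegative.
\end{proof}

\subsection{The area for given inradius and diameter}
The next statement is due to Delyon, Henrot and Privat \cite[Theorem 2]{DHP}. The first lines of our proof are the usual symmetrization proof of Kubota's bound for the area in terms of width and diameter, see \cite{BF}.

\begin{lemma}\label{area}
Let $d>2r$. If $r(K)=r$ and $d(K)\le d$, then $|K|\le\psi(d,r)$. When $d<D^*r$, equality holds only if $K$ is congruent to $\No_{r,d}$.
\end{lemma}

\begin{proof}
Assume that $|K|>|\Sl_{r,d}|$. By Lemma \ref{cross}, it suffices to prove that $d<2\sqrt3\,r$ and $|K|\le|\No_{r,d}|$, with equality only for the nonagon. We have $\omega(K)>2r$, since otherwise $\widehat K$ would lie in a rotated copy of $\Sl_{r,d}$, contradicting (F2).

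Consider triangles $\Theta=\{x:x\cdot u_i\le c_i,\ i=1,2,3\}$, with unit normals $u_i$ numbered counterclockwise and with all $c_i>0$. Let $\sigma_i$ be the side with normal $u_i$, and let $a_i$ be the opposite vertex. Define
\[
Q(\Theta)=\{x\in B_{d/2}:|x\cdot u_i|\le r+c_i,\ i=1,2,3\},\qquad F(\Theta)=|Q(\Theta)|-2|\Theta| .
\]

\emph{Step 1: $|K|\le F(\Theta)$ for some $\Theta$.} Translate $K$ so that $B_r\subseteq K$. Take the $u_i$ given by (F3), and $c_i=p_{\widehat K}(u_i)-r>0$. Then $\widehat K\subseteq Q(\Theta)$ and
\[
V(\widehat K,\Theta)-V(K,\Theta)=\tfrac12\sum_i|\sigma_i|c_i=|\Theta| .
\]
Let $L=K-2\Theta$, so that $\widehat L=\widehat K+\Theta-\Theta$. Since $V(K,-\Theta)=2V(\widehat K,\Theta)-V(K,\Theta)$, (F1) gives
\[
|\widehat L|=|\widehat K|+4V(\widehat K,\Theta)+6|\Theta|,\qquad
|L|=|K|+8V(\widehat K,\Theta)-4V(K,\Theta)+4|\Theta| .
\]
Subtracting, and applying (F2) to $L$, we find
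\begin{equation}\label{key}
|K|=|\widehat K|-2|\Theta|-\big(|\widehat L|-|L|\big)\le F(\Theta).
\end{equation}

\emph{Step 2: $F$ has a maximizer.} The set $Q(\Theta)$ lies in a strip of half-width $r+\min_ic_i$ centered at the origin. As $|K|>|\Sl_{r,d}|$, there is $\varepsilon>0$ such that $F(\Theta)\ge|K|$ implies $B_\varepsilon\subseteq\Theta$. It also implies $2|\Theta|\le|B_{d/2}|$. The triangles with these two properties form a compact family, and $F$ is continuous. From now on $\Theta$ is any maximizer, and $Q=Q(\Theta)$.

\emph{Step 3: the edges of $Q$ are translates of the sides of $\Theta$.} Let $E_i=Q\cap\{x\cdot u_i=r+c_i\}$, and let $v_i$ be a unit vector orthogonal to $u_i$. No two of the $u_i$ are parallel, so $F$ is differentiable with respect to $c_i$ and $u_i$. Varying $c_i$, and turning $u_i$ towards $v_i$, we obtain respectively
\[
2|E_i|-2|\sigma_i|=0,\qquad -2\int_{E_i}x\cdot v_i+2\int_{\sigma_i}x\cdot v_i=0 .
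\]
So the parallel segments $E_i$ and $\sigma_i$ have equal length, and their midpoints have the same $v_i$-coordinate. Hence
\begin{equation}\label{edge}
E_i=\sigma_i+ru_i,\qquad i=1,2,3 .
\end{equation}
In particular $Q$ has six edges of positive length. In counterclockwise order they are $E_1,-E_3,E_2,-E_1,E_3,-E_2$.

\emph{Step 4: no two edges meet.} Otherwise, by symmetry and cyclic relabeling, we may assume that $-E_2$ ends where $E_1$ begins. By \eqref{edge}, the other endpoints of these edges are $y=-a_3-ru_2$ and $z=a_3+ru_1$. The chord $[y,z]$ cuts off from $Q$ a triangle $\Delta$, two of whose sides are translates of $\sigma_1$ and $-\sigma_2$. Thus $|\Delta|=|\Theta|$. The midpoint of this chord is $\frac r2(u_1-u_2)$, which lies in $B_r$. Therefore $Q\setminus(\Delta\cup-\Delta)$ is contained in a rotated copy of $\Sl_{r,d}$. This gives $F(\Theta)\le|\Sl_{r,d}|<|K|$, contradicting Step 1.

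\emph{Step 5: $\Theta$ is equilateral.} By Step 4, both endpoints of each $E_i$ lie on $\partial B_{d/2}$. By \eqref{edge}, this means that
\[
d^2/4=|a_j+ru_i|^2=|a_j|^2+2rc_i+r^2\qquad\text{for all }i\ne j .
\]
So the $c_i$ have a common value $c$, and the $|a_j|$ are equal. The origin is then both the incenter and the circumcenter of $\Theta$. Hence $\Theta$ is equilateral, $|a_j|=2c$, and \eqref{c} holds. The six chords $\pm E_i$ are disjoint, so $2\sqrt3\,c<d/2$, that is, $d<2\sqrt3\,r$. We have arrived at the configuration of Section \ref{ext}, and $|K|\le\max F=|\No_{r,d}|$.

Finally, suppose that $|K|=|\No_{r,d}|$. Then the triangle of Step 1 is a maximizer, and equality holds in \eqref{key}. So $\widehat K=Q$, and $K-2\Theta$ is a translate of $\widehat L=Q+\Theta-\Theta=\No_{r,d}-2\Theta$. Comparing support functions shows that $K$ is a translate of $\No_{r,d}$.
\end{proof}

\section{Proof of the main result}\label{proofs}

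Theorem \ref{main} is the union of the next three propositions.

\subsection{The triplet $(P,h,r)$}

\begin{proposition}\label{pP}
Every $\Om\in\K^2_{P,r}$ satisfies
\begin{equation}\label{bP}
\frac1r+\frac\pi{P-\pi r}\le h(\Om)\le\frac1r+\sqrt{\frac{2\pi}{Pr}} .
\end{equation}
The stadium attains the lower bound. The sets homothetic to their form bodies, for instance the two-cup body of perimeter $P$, attain the upper bound.
\end{proposition}

\begin{proof}
The upper bound is Lemma \ref{up}. If $r(K)=r$ and $P(K)\le P$, then (F4) and \eqref{J} give Bonnesen's inequality
\[
|K|\le\int_0^r(P-2\pi t)\,dt=rP-\pi r^2,
\]
with equality for the stadium of perimeter $P$. So Lemma \ref{low} applies with stadiums $K_t$, and $K_t+B_t$ is again a stadium. The equation $(r-t)(P-2\pi t)-\pi(r-t)^2=\pi t^2$ has the solution $t=r(P-\pi r)/P$.
\end{proof}

\subsection{The triplet $(d,h,r)$}

\begin{proposition}\label{pd}
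Every $\Om\in\K^2_{d,r}$ satisfies
\begin{equation}\label{bd}
\frac1{t_1}\le h(\Om)\le\frac1r+\sqrt{\frac\pi{|\Cu_{r,d}|}},
\end{equation}
where $t_1$ is the unique solution in $(0,r)$ of
\begin{equation}\label{t1}
\psi(d-2t,r-t)=\pi t^2 .
\end{equation}
The upper bound is attained by $\Cu_{r,d}$. Set
\[
\lambda=\sqrt{\psi(D^*,1)/\pi},\qquad D_0=2+\frac{D^*-2}{1+\lambda}\approx2.18 .
\]
The lower bound is attained by $\Sl_{r,d}$ if $d\ge D_0r$, and by $\No_{r-t_1,d-2t_1}+B_{t_1}$ if $d<D_0r$.
\end{proposition}

\begin{proof}
Since $R(\Om)\ge d/2$, Lemma \ref{per}(a) gives $P(\Om)\ge P(\Cu_{r,d})$. The upper bound and its sharpness follow from Lemma \ref{up}.

Let $t^*=r-\frac{d-2r}{D^*-2}$, so that $d-2t<D^*(r-t)$ exactly when $t<t^*$. By Lemma \ref{area}, we may apply Lemma \ref{low} with $K_t=\No_{r-t,d-2t}$ for $t<t^*$ and $K_t=\Sl_{r-t,d-2t}$ for $t\ge t^*$. This proves the lower bound. If $t_1\ge t^*$, it is attained by $\Sl_{r,d}$, because $(\Sl_{r,d})_{-t_1}=K_{t_1}$. If $t_1<t^*$, it is attained by $K_{t_1}+B_{t_1}=\No_{r-t_1,d-2t_1}+B_{t_1}$.

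The function $|K_t|-\pi t^2$ is positive before $t_1$ and negative after it. When $t^*\ge0$ we have $|K_{t^*}|=\pi\lambda^2(r-t^*)^2$. Therefore
\[
t_1\ge t^*\iff\lambda(r-t^*)\ge t^*\iff d\ge D_0r .
\]
When $t^*<0$, all three conditions hold.
\end{proof}

\begin{remark}\label{corr}
If $2r<d<D_0r$, then neither $\Sl_{r,d}$ nor $\No_{r,d}$ minimizes $h$ in $\K^2_{d,r}$. Indeed, let $\Om$ be a minimizer and $t=t_1$. By Lemmas \ref{low} and \ref{area}, $\Om_{-t}$ is congruent to $\No_{r-t,d-2t}$. This excludes the slice.

Each point $x\in\partial\Om_{-t}$ has the property that $x+t\nu\in\partial\Om$ for some outer unit normal $\nu$ of $\Om_{-t}$ at $x$. So the arcs of $\Om_{-t}$, pushed outwards by $t$, lie on $\partial\Om$. If $\Om$ were $\No_{r,d}$, the arcs of the two nonagons would have the same three centers. The same $c>0$ would then satisfy \eqref{c} for $(r,d)$ and for $(r-t,d-2t)$. Subtracting the two equations gives $r+c=d/2$, and then \eqref{c} gives $c=0$, a contradiction.
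\end{remark}

\subsection{The triplet $(R,h,r)$}

\begin{proposition}\label{pR}
Every $\Om\in\K^2_{R,r}$ satisfies
\begin{equation}\label{bR}
\frac1{t_2}\le h(\Om)\le\frac1r+\sqrt{\frac\pi{|\Cu_{r,2R}|}},
\end{equation}
where $t_2$ is the unique solution in $(0,r)$ of $|\Sl_{r-t,2R-2t}|=\pi t^2$. The lower and upper bounds are attained by $\Sl_{r,2R}$ and $\Cu_{r,2R}$, respectively.
\end{proposition}

\begin{proof}
The upper bound and its sharpness follow from Lemmas \ref{per}(a) and \ref{up}. If $r(K)=r$ and $R(K)\le R$, then (F4), \eqref{J} and Lemma \ref{per}(b) give
\[
|K|=\int_0^rP(K_{-t})\,dt\le\int_0^rP(\Sl_{r-t,2R-2t})\,dt=|\Sl_{r,2R}| .
\]
Hence Lemma \ref{low} applies with $K_t=\Sl_{r-t,2R-2t}=(\Sl_{r,2R})_{-t}$.
\end{proof}

\subsection{Explicit description of the Blaschke--Santal\'o diagrams}

\begin{proposition}
In each of the three classes, $h$ takes every value between its two bounds. Thus, apart from the point given by the disk, the diagrams of $(P,h,r)$, $(d,h,r)$ and $(R,h,r)$ are exactly the regions \eqref{bP}, \eqref{bd} and \eqref{bR} with $r=1$.
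\end{proposition}

\begin{proof}
If two bodies contain $B_r$ and are at Hausdorff distance at most $\varepsilon r$, each lies in the dilate of the other by $1+\varepsilon$. By monotonicity and scaling, $h$ is therefore continuous. So it is enough to join a minimizer $\Om\supseteq B_r$ to the two-cup body $\Cu$ by a path within the class; as in \cite{DHP,FMP}, we use Minkowski combinations.

Suppose first that $\Om$ is a stadium or a slice. Rotate it into the strip $\Sigma=\{|x_2|\le r\}$. The bodies $(1-s)\Om+s\,\Cu$, $0\le s\le1$, lie between $B_r$ and $\Sigma$, so they have inradius $r$. For the stadium, their perimeter is constant by linearity. For the slice, they lie between $\Cu$ and $\Om$, so their diameter and circumradius are constant.

Now let $\Om=\No_{r-t,d-2t}+B_t$. It has a diameter through the point $-a_1$, and $|a_1|=2c<r$. Rotate $\Om$ so that this diameter is horizontal, and hence contained in $\Sigma$. The bodies $\Om\cap\{|x_2|\le s\}$, $s\ge r$, stay in $\K^2_{d,r}$ and join $\Om$ to $\Om\cap\Sigma$. The Minkowski combinations of $\Om\cap\Sigma$ and $\Cu$ have inradius $r$, diameter at most $d$ and horizontal width $d$, so they complete the path.
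\end{proof}

\section{Concluding remark on existence}\label{concl}

Our proof exhibits the extremal sets directly, so it does not use the existence result \cite[Theorem 1.1]{FMP}. For completeness, we recall why that result holds. It concerns thirteen classes, in each of which two of the quantities $|\cdot|,P,r,R,\omega,d$ are prescribed.

The diameter is bounded in each class. This is clear if $P$, $d$ or $R$ is prescribed. The two other classes prescribe either $\omega$ and the area, or $\omega$ and $r$ with $\omega>2r$. In the first, $\omega d\le2|\Om|$. In the second, (F3) puts $\Om$ in a triangle of inradius $r$. If $a$ is its longest side and $s$ its semiperimeter, then $a\omega\le2rs$ and $s-a\le\sqrt3\,r$, so $d\le a\le2\sqrt3\,r^2/(\omega-2r)$.

A Hausdorff limit of bodies of one class cannot be a segment or a point. Such sets satisfy $|\cdot|=r=\omega=0$ and $P=2d=4R$, and the constraints of each class exclude this. By Blaschke's selection theorem, each class is therefore compact up to translations, and the continuous functional $h$ attains its maximum and its minimum there.

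\end{document}
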